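# A short proof of Fulman's bound for traces of powers on the classical compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fulman proved that the normalized trace of the $j$th power of a Haar-distributed unitary, special orthogonal or symplectic matrix of size $n$ is within $O(j/n)$ of a standard normal variable in Kolmogorov distance. We derive this from Weyl's integration formula by one determinant expansion and one integration by parts. The proof treats all the groups together, assumes no moment formulas, and gives the bound $4j/n$ in total variation.

## 1. The theorem and earlier work

Let $M$ be Haar distributed on $U(n)$, $SO(n)$ or $USp(n)$. Here $n$ is always the size of the matrix, so it is even in the symplectic case. Let $\eta_j=1$ for even $j$ and $\eta_j=0$ for odd $j$. In the three cases respectively, put

$$
W=\frac{\operatorname{Tr}M^j+\overline{\operatorname{Tr}M^j}}{\sqrt{2j}},\qquad
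W=\frac{\operatorname{Tr}M^j-\eta_j}{\sqrt j},\qquad
W=\frac{\operatorname{Tr}M^j+\eta_j}{\sqrt j}.
$$

Let $Z$ be a standard normal random variable.

**Theorem.** *For each of these groups and all $n,j\ge1$,*

$$
d_{TV}(W,Z):=\sup_{B\subset\mathbb R\text{ Borel}}\big|\mathbb P(W\in B)-\mathbb P(Z\in B)\big|\le\frac{4j}{n}.
$$

Taking $B=(-\infty,x]$ gives all three main theorems of Fulman [1]. His bound is $22j/n$ for $U(n)$, and $O(j/n)$ with an unspecified constant for the other groups.

**Earlier proofs.** Fulman treats the groups separately. He builds an exchangeable pair from the heat kernel and applies a normal approximation theorem of Rinott and Rotar. He computes the error terms using Rains's formulas for the Laplacian of power sums and the joint moment formulas of Diaconis–Shahshahani [2] and Hughes–Rudnick [3]. Döbler and Stolz [4] extended this argument to several traces, in Wasserstein distance.

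It is now well understood that such exchangeable pairs can be replaced by a direct use of the diffusion generator. See Lambert–Ledoux–Webb [5], Angst–Herry–Malicet–Poly [6] (who work in total variation) and Grzybowski–Meckes [7]. After this simplification one must still compute the Laplacian of $\operatorname{Tr}M^j$ on each group and bound a remainder containing

$$
\sum_{0<l<j}\operatorname{Tr}M^l\,\operatorname{Tr}M^{j-l}.
$$

In [1, 4] this is done by citing formulas for mixed moments of up to four traces.

**Sharper rates.** The rate $j/n$ is not optimal. For fixed $j$, Johansson [8] proved exponential rates, and superexponential rates for $U(n)$. For $U(n)$ with $n$ large, $j\le n$ and $q=\lfloor n/j\rfloor$, Courteaut, Johansson and Lambert [9] proved a total variation bound of order

$$
\frac{q^{1/4}\sqrt{\log n}}{j^{\,q}\,(q+1)!}.
$$

They proved analogues for the other groups in restricted ranges of $j$ and $n$. Irfan [10] found sharp asymptotics in the unitary case. The papers [9, 10] rely on Rains's decomposition of the spectrum of $M^j$ and on a detailed analysis of Fredholm determinants. We do not improve on their rates.

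**What is new.** The contribution here is the proof. We write the eigenvalue density as $|\psi|^2$, where $\psi$ is a determinant, and differentiate $\psi$ row by row. The remainder then appears as a sum of at most $2j$ orthonormal functions with explicit coefficients, so Pythagoras' theorem bounds it. The same expansion gives the only variance we need.

No heat kernel, exchangeable pair, Laplacian formula, character theory or moment formula is used. The only result about the groups that we quote is Weyl's integration formula.

The individual tools are classical. The first identity in the Lemma below is the simplest case of the Murnaghan–Nakayama rule, with its usual proof by determinants ([11, §I.3]; see [12] for the orthogonal and symplectic groups). The second describes the action of a vector field on a Slater determinant, familiar from the fermionic representation of the Virasoro algebra [13]. Step 2 is a loop equation, combined with Stein's method as in [5, 6]. Step 3 is Stein's argument [14].

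## 2. Weyl's formula

The following table fixes the notation. Each set $K$ has $m$ elements, spaced by $1$, and its largest element is $(N-1)/2$.

| Group | $e_k(\theta)$ | $K$ | $N$ | $b$ | $\mu_l$ |
|---|---|---|---|---|---|
| $U(n)$, $n=m$ | $e^{ik\theta}$ | $-\frac{m-1}2,\dots,\frac{m-1}2$ | $n$ | $2$ | $0$ |
| $SO(n)$, $n=2m$ | $\cos k\theta$ | $0,\dots,m-1$ | $n-1$ | $1$ | $\eta_l$ |
| $SO(n)$, $n=2m+1$ | $\sin k\theta$ | $\frac12,\dots,m-\frac12$ | $n-1$ | $1$ | $\eta_l-1$ |
| $USp(n)$, $n=2m$ | $\sin k\theta$ | $1,\dots,m$ | $n+1$ | $1$ | $-\eta_l$ |

For $U(n)$ the eigenvalues of $M$ are $e^{i\theta_1},\dots,e^{i\theta_m}$. For the other groups they are $e^{\pm i\theta_1},\dots,e^{\pm i\theta_m}$, together with $1$ for $SO(2m+1)$.

**Weyl's integration formula** [15, Theorem 3.1]. *The angles may be taken to have density $|\psi|^2$ on $[0,2\pi]^m$, where*

$$
\psi=C\det\big(e_k(\theta_r)\big)_{k\in K,\ 1\le r\le m}
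$$

*and $C>0$ is a normalizing constant.*

The density is often written as a multiple of $\prod_{r<s}|e^{i\theta_r}-e^{i\theta_s}|^2$ for $U(n)$. In the other three rows it is written as a multiple of $\prod_r w(\theta_r)^2\prod_{r<s}(\cos\theta_r-\cos\theta_s)^2$, with $w=1,\ \sin\frac\theta2,\ \sin\theta$ respectively. These forms agree with ours by Vandermonde's identity, since in those three rows the functions $e_k/w$ are polynomials in $\cos\theta$ of degrees $0,\dots,m-1$.

Write $\partial_r=\partial/\partial\theta_r$, and let $\|\cdot\|$ be the norm of $L^2([0,2\pi]^m)$, so that $\|\psi\|=1$. Put

$$
X_l=\sum_{r=1}^m2\cos l\theta_r-\mu_l,\qquad \sigma=\sqrt{bj}.
$$

In every row of the table,

$$
W=\frac{X_j}{\sigma},\qquad \sum_{r=1}^m4\sin^2j\theta_r=2m-\mu_{2j}-X_{2j}=bN-X_{2j}.\tag{1}
$$

## 3. Proof of the theorem

### Step 1. Expand the determinant

Define the operator

$$
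D_l=\sum_{r=1}^m\big(2\sin(l\theta_r)\,\partial_r+l\cos l\theta_r\big).
$$

**Lemma.** *Let $l$ be an integer with $1\le l\le N/2$. There are $bl$ orthonormal functions $\psi_k$, and real numbers $c_k$ with $|c_k-\frac N2|\le\frac{l-1}2$, such that*

$$
X_l\psi=\sum_k\psi_k,\qquad D_l\psi=\sum_kc_k\psi_k.
$$

*Proof.* Let $\psi[e_k\to f]$ denote $\psi$ with the row $e_k$ replaced by $f$. Let $A$ be a linear operator on functions of one variable, and let $A_r$ be its action in the variable $\theta_r$. Expanding the determinant as a sum over permutations gives

$$
\sum_rA_r\psi=\sum_{k\in K}\psi[e_k\to Ae_k].
$$

We apply this to the two operators in the identities

$$
\begin{aligned}
2\cos(l\theta)\,e_k&=e_{k+l}+e_{k-l},\\
\big(2\sin(l\theta)\,\partial_\theta+l\cos l\theta\big)e_k&=(\tfrac l2+k)\,e_{k+l}+(\tfrac l2-k)\,e_{k-l}.
\end{aligned}
$$

These identities are immediate for $e^{ik\theta}$, and follow for cosines and sines by taking real and imaginary parts. They express $(X_l+\mu_l)\psi$ and $D_l\psi$ as combinations of the determinants $\psi[e_k\to e_{k'}]$ with $k'=k\pm l$. Since $k'\in\frac{N-1}2+\mathbb Z$, there are two cases.

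*Case $|k'|<N/2$.* Then $e_{k'}$ is zero or, up to sign, a row of $\psi$. So the determinant vanishes unless that row is $e_k$ itself. This happens only for cosines and sines, when $k'=-k$, that is, when $k=l/2\in K$. The determinant then equals $\psi$ for cosines and $-\psi$ for sines. By the table, the contribution of this case to $(X_l+\mu_l)\psi$ is exactly $\mu_l\psi$. Its contribution to $D_l\psi$ is zero, because the coefficient $\frac l2-k$ vanishes.

*Case $|k'|>N/2$.* Since $|k|$ and $l$ are at most $N/2$, we must have $|k'|=|k|+l$. Hence

$$
|k|=\tfrac{N+1}2-s\quad\text{for some }s\in\{1,\dots,l\}.
$$

For each $s$ there are exactly $b$ such $k\in K$, all nonzero. Each gives one term,

$$
\psi_k:=\psi[e_k\to e_{k+l\operatorname{sgn}k}].
$$

Its coefficient in $(X_l+\mu_l)\psi$ is $1$. Its coefficient in $D_l\psi$ is $c_k=\frac l2+|k|=\frac N2+\frac{l+1}2-s$, which is within $\frac{l-1}2$ of $\frac N2$.

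Finally, the functions that occur as rows of $\psi$ and of the $\psi_k$ are orthogonal on $[0,2\pi]$, and those with nonzero index all have the same norm. Each of these determinants is therefore a signed sum of $m!$ orthogonal products, and $\|\psi_k\|=\|\psi\|=1$. Different $\psi_k$ have different sets of rows, so they share no product and are orthogonal. ∎

The theorem is trivial if $4j\ge n$, so assume $4j<n$. Then $N\ge n-1\ge4j$, and the Lemma applies with $l=j$ and with $l=2j$. By Pythagoras' theorem,

$$
D_j\psi=\frac{N\sigma}2\,W\psi+\rho\quad\text{with}\quad\|\rho\|\le\frac{\sigma(j-1)}2,
\qquad\text{and}\qquad
\mathbb EX_{2j}^2=\|X_{2j}\psi\|^2=2bj.\tag{2}
$$

### Step 2. Integrate by parts

Let $g$ be a real $C^1$ function on $\mathbb R$. We have

$$
2\operatorname{Re}\big(\bar\psi\,D_j\psi\big)=\sum_r\partial_r\big(2\sin(j\theta_r)\,|\psi|^2\big),
\qquad
\partial_rW=-\frac{2j}\sigma\sin j\theta_r.
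$$

Multiply the first identity by $g(W)$ and integrate by parts over $[0,2\pi]^m$. There are no boundary terms, because $\sin j\theta_r$ vanishes at $0$ and $2\pi$. Using (1), we get

$$
2\operatorname{Re}\int g(W)\,\bar\psi\,D_j\psi=\frac j\sigma\,\mathbb E\big[g'(W)\,(bN-X_{2j})\big].
$$

Substitute the expression for $D_j\psi$ from (2) and divide by $N\sigma$. Since $\sigma^2=bj$, this gives

$$
\mathbb E\big[g'(W)-Wg(W)\big]=\frac{\mathbb E[g'(W)X_{2j}]}{bN}+\frac2{N\sigma}\operatorname{Re}\int g(W)\,\bar\psi\,\rho.
$$

By the Cauchy–Schwarz inequality, the bounds in (2), and $b\ge1$,

$$
\big|\mathbb E[g'(W)-Wg(W)]\big|\le\frac{\sqrt{2j}\,\sup|g'|+(j-1)\sup|g|}{N}.\tag{3}
$$

### Step 3. Choose $g$

Let $h:\mathbb R\to[0,1]$ be continuous. Put $h_0=h-\mathbb Eh(Z)$, so that $|h_0|\le1$, and define

$$
g(x)=e^{x^2/2}\int_{-\infty}^xh_0(y)e^{-y^2/2}\,dy=-e^{x^2/2}\int_x^\infty h_0(y)e^{-y^2/2}\,dy.
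$$

Then $g$ is $C^1$ and $g'(x)-xg(x)=h_0(x)$. Using the first expression for $x\le0$ and the second for $x\ge0$, we find

$$
|g(x)|\le\int_0^\infty e^{-|x|u-u^2/2}\,du\le\min\Big(\sqrt{\pi/2},\ \frac1{|x|}\Big).
$$

Thus $|g|\le\sqrt2$ and $|g'|\le|xg|+|h_0|\le2$. Now (3) and $2\sqrt j\le j+1$ give

$$
|\mathbb Eh(W)-\mathbb Eh(Z)|\le\frac{\sqrt2\,(2\sqrt j+j-1)}N\le\frac{2\sqrt2\,j}{n-1}\le\frac{4j}n.
$$

The last inequality holds because $n>4j$ forces $n\ge5$. By the regularity of Borel probability measures on $\mathbb R$, the supremum of the left side over all such $h$ is $d_{TV}(W,Z)$. This proves the theorem. ∎
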